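# A short proof that $\mathfrak{sl}(N)$ foams compute Khovanov–Rozansky homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N\ge4$, Mackaay, Stošić and Vaz defined a link homology by evaluating closed foams with the Kapustin–Li formula, and identified it with Khovanov–Rozansky homology. We give a short proof of this identification that evaluates no closed foam and derives no foam relation. We show that foams span the matrix factorization homology of every planar web, by reducing to closed braids and retaining from each local move only the existence of a retraction. Invariance and functoriality up to scalars follow, and the identification is natural with respect to link cobordisms.

**Key-words:** Khovanov–Rozansky homology, foam, matrix factorization, Kapustin–Li formula.

## 1. Introduction

After categorifying the Jones polynomial [Kh1], Khovanov categorified the $\mathfrak{sl}(3)$ polynomial by means of singular surfaces called foams [Kh2]. Khovanov and Rozansky then treated all $N$ using matrix factorizations [KR1], and extended the Kapustin–Li formula [KL] to foams [KR2]. In Vaz's thesis [V, Chapter 5], based on joint work with Mackaay and Stošić [MSV], this formula and the universal construction of [BHMV] define a category $\mathbf{Foam}_N$. A link diagram $D$ gives a complex $\langle D\rangle$ over this category and a complex of graded vector spaces $\mathcal F(D)=\operatorname{Hom}(\emptyset,\langle D\rangle)$. The main theorem is the following.

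**Theorem 1.1.** *Let $N\geq4$.*

(a) *The bigraded complex $\mathcal F(D)$ is isomorphic to the Khovanov–Rozansky complex $\operatorname{KR}(D)$. In particular, it categorifies the $\mathfrak{sl}(N)$ polynomial.*

(b) *Up to homotopy equivalence over $\mathbf{Foam}_N$, the complex $\langle D\rangle$ is invariant under the Reidemeister moves.*

(c) *The bracket $\langle\ \rangle$ is functorial for link cobordisms, up to homotopy and nonzero rational scalars. Births, deaths and saddles act by the corresponding foams.*

Our proof also shows that the isomorphism in (a) is natural up to scalars, as conjectured at the end of [V, §5.7]. We do not discuss the separate results of [V] on the universal $\mathfrak{sl}(3)$ theory, or its integrality conjecture.

The proof in [MSV, V] computes two theta-foams from supertraces and extracts a list of foam relations, using Schur polynomials and explicit dual bases. It then proves the Murakami–Ohtsuki–Yamada (MOY) decompositions for foams and compares them with those of [KR1]. Later, Queffelec and Rose [QR] approached foams through categorical skew Howe duality, and Robert and Wagner [RW] found a closed evaluation formula. These theories are integral and colored, and they lead to strict functoriality [ETW]. They still depend on explicit foam relations that lift the MOY calculus.

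We avoid such relations. Suppose that the factorization of a web $\gamma$ is a retract of that of $\gamma'$. The retraction is a homology class of a small closed web, obtained by gluing $\gamma$ to $\gamma'$. If foams span the homology of that small web, then the retraction is a combination of foams, and we never need to know which one. Starting from identity foams and singular vertices, we reach all webs in this way. Vogel's algorithm lets us replace the square decomposition by a single retraction, which comes from duality.

The external inputs to the isomorphism in (a) are:

- generalities on web factorizations from [KR1];
- the gluing property of the Kapustin–Li formula [KR2], on which [V] also rests;
- Auslander duality;
- Vogel's theorem.

We use no lemma proved in [MSV, V] and none of the MOY decompositions of [KR1]. Once the two theories are identified, the Euler characteristic and parts (b) and (c) are transported from [KR1].

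Several ideas are borrowed. Regarding a foam as a state of its total boundary, and rescaling the cube of resolutions, both occur in [MSV]; the rescaling goes back to [Kh3]. The passage from Soergel bimodules [S] to factorizations is developed by Becker [B]. The induction on braid words is the one behind the Markov trace [J]. It was used in link homology by Wu [W] and Rasmussen [Ra], and related annular reductions appear in [QRS, GW]. I have not found elsewhere the spanning argument of Section 4, or the proof of Proposition 2.3(6).

### Outline

Section 2 contains the algebra of web factorizations. Section 3 recalls pre-foams and the gluing property. Section 4 proves the spanning theorem and identifies $\mathbf{Foam}_N$. Section 5 proves part (a) of Theorem 1.1, and Section 6 proves parts (b) and (c).

## 2. Webs and matrix factorizations

This section involves no foams. Its purpose is the list of retractions in Proposition 2.3.

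### 2.1. Webs

A *web* is an oriented trivalent graph in a disc or in $S^2$. It may contain circles, and it may have endpoints on the boundary of the disc. Edges are labelled $1$, $2$ or $3$, and are called simple, double or triple. At each vertex, two edges labelled $m,n$ merge into an edge labelled $m+n$, or the reverse happens.

We write $\bar\gamma$ for the mirror image of $\gamma$ with all orientations reversed. Two webs $\gamma,\gamma'$ with the same boundary give a closed web $\gamma'\cup\bar\gamma$ in $S^2$. A web is *upward* if all its edges point upward. For upward webs, $\gamma'\gamma$ denotes $\gamma'$ stacked on $\gamma$, and $\gamma'\cup\bar\gamma$ is the braid-like closure of $\gamma'\bar\gamma$.

We need the following webs.

- A *tree* is an upward web with one outgoing edge and no splitting vertex. A single edge $I_k$, labelled $k$, is a tree. Let $T_2$ be the tree merging two simple edges, and let $T_3,T_3'$ be the two trees merging three simple edges.
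- A *bubble* is a web $T\bar T$ with $T\in\{T_2,T_3,T_3'\}$. The bubble $T_2\bar T_2$ is the *digon*.
- The *dumbbell* is $E=\bar T_2T_2$. On several simple strands, $E_i$ is the dumbbell on strands $i,i+1$.
- The symbol $\Upsilon$ denotes any of the four webs $\bar T'T$ with $T,T'\in\{T_3,T_3'\}$.
- A *curl* is a dumbbell with one outgoing edge joined to the incoming edge on the same side.
- The web $A$ consists of two disjoint simple arcs running in opposite directions. The *square* $S$ is obtained from $A$ by creating two crossings with a second Reidemeister move, and replacing both by dumbbells.

### 2.2. The factorization of a web

Let $R_k=\mathbb Q[e_1,\dots,e_k]$ be the ring of symmetric polynomials in $k$ variables of degree $2$. Let $W_k\in R_k$ be the sum of their $(N+1)$-st powers. The Jacobi algebra
$$J_k=R_k/(\partial W_k/\partial e_1,\dots,\partial W_k/\partial e_k)$$
is the cohomology ring of the Grassmannian of $k$-planes in $\mathbb C^N$. In particular, these derivatives form a regular sequence. With $h_m$ the complete symmetric polynomials, $J_1=\mathbb Q[x]/(x^N)$, $J_2=R_2/(h_{N-1},h_N)$, and $\partial W_2/\partial e_2=-(N+1)h_{N-1}$.

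For sequences $\mathbf a,\mathbf b$ in a polynomial ring, the Koszul factorization $\{\mathbf a,\mathbf b\}$ is the exterior algebra on generators $\theta_j$, with differential $\sum_j(a_j\theta_j\wedge{}+b_j\iota_j)$. Here $\iota_j$ is the contraction dual to $\theta_j$.

Given a web $\gamma$, put a bivalent vertex on every edge that meets no trivalent vertex, and attach a copy of $R_k$ to each edge labelled $k$. At a vertex with total incoming label $k$, set
$$b_j=e_j(\mathrm{out})-e_j(\mathrm{in})\quad(1\le j\le k),\qquad \sum_j a_jb_j=W_k(\mathrm{out})-W_k(\mathrm{in}),$$
for some homogeneous $a_j$. Assign $\{\mathbf a,\mathbf b\}$ to the vertex, shifted by $-mn/2$ if the vertex is trivalent with labels $m,n,m+n$.

Let $C(\gamma)$ be the tensor product of these factorizations, regarded over the ring $R_\partial$ of boundary variables. Up to homotopy equivalence it is the factorization of [KR1, V], it is independent of the choices, and it has finite rank.

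Write $\operatorname{Ext}(\gamma,\gamma')$ for the homology of $\operatorname{Hom}_{R_\partial}(C(\gamma),C(\gamma'))$, in both parities. For a closed web put $H(\Gamma)=\operatorname{Ext}(\emptyset,\Gamma)$. As in [V], we suppress the $\mathbb Z/2$-grading. Duality of factorizations [KR1, Corollary 6] gives an $R_\partial$-linear isomorphism
$$\operatorname{Ext}(\gamma,\gamma')\cong H(\gamma'\cup\bar\gamma)\{\beta\},\qquad \beta=\tfrac12\sum_{p\in\partial\gamma}k_p(N-k_p),\tag{2.1}$$
where $k_p$ is the label at $p$.

We also use **Auslander duality** ([A]; see [M] for this form). *Let $M,M'$ be finite rank factorizations of a homogeneous polynomial with an isolated singularity. There is a linear form $\operatorname{tr}$ on $\operatorname{Ext}(M,M)$ such that $(f,g)\mapsto\operatorname{tr}(gf)$ is a perfect pairing between $\operatorname{Ext}(M,M')$ and $\operatorname{Ext}(M',M)$.*

### 2.3. Upward webs

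**Lemma 2.1.** *Let $\tilde R$ be a polynomial ring over $R_\partial$. Let $K=\{\mathbf a,\mathbf b\}$ be defined over $\tilde R$, with potential in $R_\partial$ and with $\mathbf b$ regular. Let $\pi\colon K\to B=\tilde R/(\mathbf b)$ be the projection. For every factorization $P$ over $R_\partial$ with the same potential,*
$$\pi_*\colon\operatorname{Hom}_{R_\partial}(P,K)\to\operatorname{Hom}_{R_\partial}(P,B)$$
*is a quasi-isomorphism.*

*Proof.* Place $B$ in exterior degree $-1$. The differential of the cone of $\pi_*$ is $d=d_{-1}+d_0+d_1$, where the subscript records the change in exterior degree. The part $d_{-1}$ comes from the augmented Koszul complex of $\mathbf b$. It is exact because $\mathbf b$ is regular and $P$ is free.

Let $z$ be a cycle with lowest component $z_m$. Then $d_{-1}z_m=0$, so $z_m=d_{-1}w$, and $z-dw$ starts in degree greater than $m$. The exterior degree is bounded, so repeating this shows that $z$ is a boundary. ∎

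For two such factorizations $K,K'$, an $R_\partial$-linear map $f\colon B\to B'$ therefore has a lift $\tilde f\colon K\to K'$ with $\pi'\tilde f\simeq f\pi$, unique up to homotopy. By uniqueness, lifting respects sums, composites and identities. Hence *isomorphisms and direct sum decompositions of the modules $B$ lift to factorizations.*

For an upward web $\gamma$, let $B_\gamma$ be the ring of all edge variables modulo all the $b_j$. Adding one vertex at a time shows that $B_\gamma$ is finite and free over the ring of incoming variables, and also over the ring of outgoing variables. The number of the $b_j$ equals the number of variables that are not incoming. They therefore form a regular sequence, and Lemma 2.1 applies to $C(\gamma)$.

**Lemma 2.2.** *Let $T$ be a tree with outgoing label $k$, and let $\gamma$ be an upward web with the same boundary. Up to a shift,*
$$\operatorname{Ext}(T,\gamma)\cong B_\gamma\otimes_{R_k}J_k,$$
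*compatibly with multiplication by the variables of $\gamma$. For $\gamma=T$ the identity corresponds to $1$. Thus every element of $\operatorname{Ext}(T,T)$ is multiplication by a polynomial.*

*Proof.* We have $B_T=R_\partial/(\mathbf b)$, where $b_j=e_j(\mathrm{out})-e_j(\mathrm{in})$ now refers to the whole boundary. So $C(T)$ is homotopy equivalent to a factorization $K=\{\mathbf a,\mathbf b\}$ over $R_\partial$. Differentiating $\sum a_jb_j=W_k(\mathrm{out})-W_k(\mathrm{in})$ with respect to $e_j(\mathrm{out})$ gives
$$a_j\equiv\partial W_k/\partial e_j\pmod{\mathbf b}.\tag{2.2}$$
The $b_j$ vanish on $B_\gamma$. Hence $\operatorname{Hom}_{R_\partial}(K,B_\gamma)$ is the Koszul complex of these derivatives acting on $B_\gamma$. They form a regular sequence in $R_k$, and $B_\gamma$ is free over $R_k$, so the homology is $B_\gamma\otimes_{R_k}J_k$. Now apply Lemma 2.1. For $\gamma=T$, the class of $\pi$ is $1$. ∎

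### 2.4. Retractions

Write $\gamma\preceq\gamma_1,\dots,\gamma_r$ if the identity of $C(\gamma)$ is homotopic to a finite sum of maps, each factoring through some $C(\gamma_i)$. The maps need not be homogeneous.

**Proposition 2.3.** *The following hold.*

1. *$\Gamma\preceq\emptyset$ for every closed web $\Gamma$.*
2. *A bubble $T\bar T$ and the edge $I_k$ with the same boundary satisfy $T\bar T\preceq I_k$ and $I_k\preceq T\bar T$.*
3. *$C(T_3)\simeq C(T_3')$ and $C(\bar T_3)\simeq C(\bar T_3')$.*
4. *A curl is $\preceq I_1$.*
5. *For $\{i,j\}=\{1,2\}$, we have $E_iE_jE_i\preceq\Upsilon,E_i$ and $\Upsilon\preceq E_iE_jE_i$.*
6. *$A\preceq S$.*

*Proof.* (1) A complex of vector spaces is homotopy equivalent to its homology, which here has finite dimension.

(2) The module $B_{T\bar T}=\mathbb Q[x_1,\dots,x_k]$ is free over $B_{I_k}=R_k$.

(3) In each case the two webs have the same module $B$.

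(4) By Lemma 2.1, $C(E)$ is equivalent to a Koszul factorization with two rows. Choose $a_1,a_2$ symmetric in the incoming variables and in the outgoing variables. Close the curl with an edge carrying the variable $z$, and call the remaining variables $x$ (in) and $y$ (out). We obtain
$$\{a_1,\ y-x\}\otimes\{a_2,\ z(y-x)\}\ \cong\ \{a_1+za_2,\ y-x\}\otimes\{a_2,\ 0\},$$
by the change of basis $\theta_2\mapsto\theta_2-z\theta_1$. The potential forces $a_1+za_2=(y^{N+1}-x^{N+1})/(y-x)$, so the first factor is $C(I_1)$.

The polynomial $a_2$ is homogeneous of degree $N-1$ in $x,y,z$. As in (2.2), it equals $-(N+1)h_{N-1}(x,z)$ when $x=y$. It is therefore a nonzero multiple of a monic polynomial of degree $N-1$ in $z$. So the second factor is homotopy equivalent to a free $\mathbb Q[x,y]$-module of rank $N-1$.

(5) This is Soergel's decomposition [S], and we include the argument. By symmetry take $i=1$. Let $P=\mathbb Q[x_1,x_2,x_3]$. Let $P'\supset P''$ be the subrings of polynomials symmetric in $x_1,x_2$ and in all three variables, respectively. Then
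$$B_{E_2}=P[y]\big/\big((y-x_2)(y-x_3)\big),$$
with incoming variables $x_1,x_2,x_3$ and outgoing variables $x_1,\ x_2+x_3-y,\ y$. The element $y-x_2$ is annihilated by the difference between each outgoing variable and the corresponding incoming one. Hence there is a map of $P'$-bimodules
$$(P'\otimes_{P''}P')\oplus P'\longrightarrow B_{E_2},\qquad (1\otimes1,0)\mapsto1,\quad(0,1)\mapsto y-x_2 .$$

Over the incoming copy of $P'$, both sides are free of rank $4$. The source has a basis mapping to $1,y,y^2,y-x_2$. The target has the basis $1,\ x_2,\ y-x_3,\ x_2(y-x_3)$. Since $x_3\in P'$ and $x_2(y-x_3)=y^2-x_3y$, the map is onto, and so it is an isomorphism. Tensoring on both sides with $P$ over $P'$ gives
$$B_{E_1E_2E_1}\cong B_\Upsilon\oplus B_{E_1},$$
and this decomposition lifts.

(6) Let $x,y$ be variables on the two arcs of $A$. By Lemma 2.2,
$$\operatorname{Ext}(A,A)=\mathbb Q[x,y]/(x^N,y^N).$$
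Put $\omega=x^{N-1}y^{N-1}$. We first show that $\omega$ acts nontrivially on $\operatorname{Ext}(A,S)$.

The web $S\cup\bar A$ is a double circle with two digons inserted, and each digon contains one arc of $\bar A$. It can thus be written as $\gamma\cup\bar I_2$, where $\gamma$ consists of two digons in series. By (2.1) and Lemma 2.2, up to a shift,
$$\operatorname{Ext}(A,S)\cong B_\gamma\otimes_{R_2}J_2=J_2[x,y]\big/(x^2-e_1x+e_2,\ y^2-e_1y+e_2).$$
This module is free over $J_2$ on $1,x,y,xy$. In it, $x^{N-1}=h_{N-2}\,x-e_2h_{N-3}$, and likewise for $y$. The coefficient of $xy$ in $\omega$ is therefore
$$h_{N-2}^2=e_2^{N-2}+h_{N-1}h_{N-3}=e_2^{N-2}\in J_2 .$$
This is the class of a point in the Grassmannian, so it is nonzero.

Choose $f\in\operatorname{Ext}(A,S)$ with $\omega f\neq0$. Auslander duality gives $g\in\operatorname{Ext}(S,A)$ with $\omega\,gf\ne0$. Thus $gf\in\mathbb Q[x,y]/(x^N,y^N)$ has a nonzero constant term, and it is invertible. ∎

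## 3. Pre-foams and the Kapustin–Li formula

We recall the objects of [V, §§5.2–5.3] and state the properties of the Kapustin–Li formula that we use.

### 3.1. Pre-foams

A *pre-foam* $u\colon\gamma\to\gamma'$ is a singular cobordism in $D^2\times[0,1]$, vertical along the side of the cylinder, with oriented facets labelled $1,2,3$. Locally it is a disc, the product of a web vertex with an interval, or a cone over $T_3\cup\bar T_3'$ or $T_3'\cup\bar T_3$. The cone points are the *singular vertices*. A facet labelled $k$ may carry dots, which stand for $e_1,\dots,e_k\in R_k$.

Pinching the vertical boundary turns $u$ into a pre-foam $\hat u\colon\emptyset\to\gamma'\cup\bar\gamma$ in a ball. For $u\colon\emptyset\to\Gamma$, let $u_k$ be the disjoint union of the facets labelled $k$, and let $s$ be the singular graph. The degree of $u$ is
$$q(u)=-\sum_{k=1}^3k(N-k)\Big(\chi(u_k)-\tfrac12\chi(\partial u_k\cap\Gamma)\Big)-2(N-2)\Big(\chi(s)-\tfrac12\chi(\partial s)\Big)+\deg(\text{dots}).$$
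In general, $q(u)=q(\hat u)+\beta$, with $\beta$ as in (2.1). Additivity of the Euler characteristic makes $q$ additive under gluing.

### 3.2. The gluing property

The Kapustin–Li formula assigns a rational number $\langle u\rangle_{KL}$ to each closed pre-foam. Its input consists of the potentials $W_k$ on the facets, the vertex factorizations of §2.2 on the singular arcs, and mutually inverse degree $0$ equivalences $C(T_3)\rightleftarrows C(T_3')$ at the singular vertices. We need only the gluing formulas of Khovanov and Rozansky. They are recalled for this input in [V, §5.3.6].

**Theorem 3.1** ([KR2]). *The formula assigns to each pre-foam $u\colon\gamma\to\gamma'$ an element $Z(u)\in\operatorname{Ext}(\gamma,\gamma')$. It depends only on the decorated facets, their incidences and their cyclic orders, and it has the following properties.*

- **(G1)** *$Z$ preserves composition and identities, and a dot on an identity acts by multiplication. If $u$ is closed, then $Z(u)=\langle u\rangle_{KL}$.*
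- **(G2)** *Extending $u$ by the identity of a web $\delta$ gives $Z(u)\otimes\mathrm{id}_{C(\delta)}$.*
- **(G3)** *The isomorphism (2.1) takes $Z(u)$ to $Z(\hat u)$.*
- **(G4)** *A cone between $T_3$ and $T_3'$ is sent to the equivalence assigned to its singular vertex.*

**Remark 3.2.** In [V, §5.3.5] the formula is rescaled by a power of $N+1$, and the gluing property is used for the rescaled formula. Our proof applies to every normalization with that property. Without singular vertices, the exponent in [V], measured against the usual residue, is $\frac12\sum_k k\,\chi(u_k)$. With singular vertices it should be read in this form, because this expression is additive under gluing, whereas the number of cycles of singular arcs is not.

**Lemma 3.3.** *The map $Z(u)$ is homogeneous of degree $q(u)$.*

*Proof.* For the identity of an edge or a vertex, and for a cone between $T_3$ and $T_3'$, the formula gives $q(\hat u)=-\beta$. So $q(u)=0$, in agreement with (G1) and (G4). Dots contribute equally to both degrees. By (G3), the claim then holds for all three local models, however their boundary is divided into source and target. A generic height function cuts any pre-foam into such pieces, extended by identities. Now use (G1), (G2) and the additivity of $q$. ∎

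## 4. The category $\mathbf{Foam}_N$

Call a closed web $\Gamma$ *spanned* if the elements $Z(u)$, for $u\colon\emptyset\to\Gamma$, span $H(\Gamma)$. This depends only on $\Gamma$ as a web in $S^2$: such pre-foams lie in a ball, and the choice of a point at infinity on its boundary does not affect $Z$. By (G3),
$$\gamma'\cup\bar\gamma\ \text{ is spanned}\iff\text{pre-foams span }\operatorname{Ext}(\gamma,\gamma').\tag{4.1}$$

**Lemma 4.1.** *Suppose that $\gamma\preceq\gamma_1,\dots,\gamma_r$, and that the **test webs** $\gamma\cup\bar\gamma_i$ are spanned. If the closed webs $\gamma_i\cup\delta$ are spanned, then so is $\gamma\cup\delta$.*

*Proof.* Write $\mathrm{id}_{C(\gamma)}\simeq\sum_m g_mf_m$, with $g_m\in\operatorname{Ext}(\gamma_{i(m)},\gamma)$. The images of the maps $g_m\otimes\mathrm{id}$ span $H(\gamma\cup\delta)$. By (4.1), each $g_m$ is a linear combination of maps $Z(v)$. By (G1) and (G2), the map $Z(v)\otimes\mathrm{id}$ takes the class of a pre-foam to the class of a pre-foam. ∎

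**Theorem 4.2.** *Every closed web is spanned.*

*Proof.* Call an operation on closed webs *allowed* if a web is spanned whenever the result of the operation is spanned.

*Step 1: trees.* Let $T,T'$ be trees with the same boundary. If $T=T'$, dotted identities span $\operatorname{Ext}(T,T')$ by Lemma 2.2. Otherwise $\{T,T'\}=\{T_3,T_3'\}$, and dotted cones span it by Lemma 2.2 and (G4). So $T'\cup\bar T$ is spanned. In particular, circles are spanned.

All test webs for parts (2), (3) and (4) of Proposition 2.3 have this form; for the curl, the test web is $T_2\cup\bar T_2$. By Lemma 4.1, the following operations are allowed:

- inserting or removing a bubble;
- *reassociating*, that is, exchanging $T_3$ with $T_3'$, or $\bar T_3$ with $\bar T_3'$;
- removing a curl.

By part (1), it is also allowed to delete a spanned component that lies in a disc by itself.

*Step 2: the remaining test webs.* Parts (5) and (6) of Proposition 2.3 have three kinds of test web. Each is spanned by Step 1.

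- The web $A\cup\bar S$ is a double circle with two digons. Remove the digons.
- In the closure of $E_iE_jE_iE_i$, the single letter $E_j$ forms a curl. Remove this curl and then three digons, leaving a double circle.
- In the closure of $\Upsilon E_iE_jE_i$, reassociate the lower tree of $\Upsilon$ so that it forms a digon with the adjacent dumbbell. Removing this digon absorbs the dumbbell into $\Upsilon$. After three such steps we reach the closure of $\Upsilon$, which has the form $T'\cup\bar T$.

Thus it is allowed to replace $A$ by $S$, and to replace $\Upsilon$ by $E_iE_jE_i$. Moreover, applying Lemma 4.1 twice gives, for $|i-j|=1$,
$$E_jE_iE_j\cup\delta\ \text{ and }\ E_i\cup\delta\ \text{ spanned}\ \Longrightarrow\ E_iE_jE_i\cup\delta\ \text{ spanned}.\tag{4.2}$$

*Step 3: closed braids.* We show that the closure of any word in $E_1,\dots,E_{n-1}$ on $n$ strands is spanned. We use induction on $n$ plus the length of the word, starting from the empty web. Commuting distant letters is an isotopy. By (4.2) and the inductive hypothesis, we may also apply braid moves $E_iE_jE_i\to E_jE_iE_j$.

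These moves turn any word into one that contains some $E_iE_i$, or contains $E_{n-1}$ at most once. Indeed, consider the subword between two successive occurrences of $E_{n-1}$. By induction on $n$, we may assume that it contains some $E_iE_i$, or contains $E_{n-2}$ at most once. In the second case, commutations produce $E_{n-1}E_{n-1}$ or $E_{n-1}E_{n-2}E_{n-1}$. A braid move on the latter lowers the number of letters $E_{n-1}$, so the process terminates.

If $E_iE_i$ occurs, remove its digon. If $E_{n-1}$ occurs once, remove a curl. If it does not occur, delete a circle. In each case the inductive hypothesis applies.

*Step 4: all webs.* Insert a bubble into every double and triple edge of a closed web. The result consists of dumbbells and copies of $\Upsilon$, joined by simple edges. Replace each $\Upsilon$ by $E_1E_2E_1$. We now have a link diagram whose crossings have been replaced by dumbbells. By treating innermost components first, we may assume that it is connected.

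Vogel's theorem [Vo] states that a connected oriented link diagram in $S^2$ can be turned into a closed braid by isotopy and by second Reidemeister moves, each creating two crossings between oppositely directed strands. On webs, each such move replaces $A$ by $S$, which is allowed. Step 3 finishes the proof. ∎

**Definition 4.3** ([V, §5.4]). The objects of $\mathbf{Foam}_N$ are closed planar webs. Its morphisms are $\mathbb Q$-linear combinations of pre-foams, where $f\colon\Gamma\to\Gamma'$ is set to zero if $\langle g'fg\rangle_{KL}=0$ for all $g\colon\emptyset\to\Gamma$ and $g'\colon\Gamma'\to\emptyset$. Put $\mathcal F(\Gamma)=\operatorname{Hom}_{\mathbf{Foam}_N}(\emptyset,\Gamma)$.

**Corollary 4.4.** *The assignment $Z$ induces isomorphisms of graded vector spaces*
$$\operatorname{Hom}_{\mathbf{Foam}_N}(\Gamma,\Gamma')\cong\operatorname{Hom}_{\mathbb Q}(H(\Gamma),H(\Gamma')).$$
*In particular, $\mathcal F(\Gamma)\cong H(\Gamma)$, naturally with respect to foams.*

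*Proof.* By Theorem 4.2 and (4.1), the elements $Z(g)$ span $H(\Gamma)$, and the elements $Z(g')$ span $\operatorname{Ext}(\Gamma',\emptyset)=H(\Gamma')^*$. Since
$$\langle g'fg\rangle_{KL}=Z(g')Z(f)Z(g),$$
a morphism $f$ vanishes in $\mathbf{Foam}_N$ exactly when $Z(f)=0$. Surjectivity follows again from Theorem 4.2 and (4.1). Lemma 3.3 gives the compatibility with gradings. ∎

## 5. The $\mathfrak{sl}(N)$-link homology

Each crossing of a diagram $D$ has two flattenings: two parallel arcs and a dumbbell. Both $\langle D\rangle$ and $\operatorname{KR}(D)$ are formed from the resulting cube of webs $\Gamma_v$, with the same signs and shifts.

In $\langle D\rangle$, the edges of the cube carry the *zip*, from the arcs to the dumbbell, or the *unzip*, in the other direction. Each of these foams has a single singular arc. In $\operatorname{KR}(D)$, the vertices carry the spaces $H(\Gamma_v)$ and the edges carry the maps $\chi_0,\chi_1$ of [KR1]. We also need the maps $\iota,\varepsilon,\eta$ that [KR1] assigns to a birth, a death and a saddle.

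**Lemma 5.1.** *The assignment $Z$ sends the zip, unzip, cup, cap and saddle to nonzero multiples of $\chi_0,\chi_1,\iota,\varepsilon,\eta$, respectively.*

*Proof.* For each of these foams $u\colon\gamma\to\gamma'$, the pinched foam $\hat u$ is also the pinched identity of a tree. That tree is $T_2$ in the first two cases and $I_1$ in the others. By Lemma 2.2 and (G3), $Z(u)$ is nonzero and spans the lowest degree part of $\operatorname{Ext}(\gamma,\gamma')$. The five degrees are
$$1,\quad1,\quad1-N,\quad1-N,\quad N-1.$$

The maps of [KR1] have the same degrees, and they are nonzero. Indeed, $\chi_1\chi_0$ is multiplication by the difference of the variables on the two arcs. The maps $\iota$ and $\varepsilon$ are the unit and trace of $\mathbb Q[x]/(x^N)$, and $\eta$ induces its multiplication. ∎

*Proof of Theorem 1.1(a).* Write $Z(\mathrm{zip})=\lambda\chi_0$ and $Z(\mathrm{unzip})=\mu\chi_1$. Let $m(v)$ and $n(v)$ be the numbers of zips and unzips on a path from the initial vertex of the cube to $v$. They do not depend on the path. By Corollary 4.4, the maps
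$$\Phi_v=\lambda^{-m(v)}\mu^{-n(v)}Z\colon\mathcal F(\Gamma_v)\to H(\Gamma_v)$$
are graded isomorphisms. By (G2), they commute with the edge maps. They therefore assemble into an isomorphism $\Phi\colon\mathcal F(D)\to\operatorname{KR}(D)$. The graded Euler characteristic of $\operatorname{KR}(D)$ is the $\mathfrak{sl}(N)$ polynomial [KR1]. ∎

## 6. Invariance and functoriality

We use the following results of [KR1]. Each Reidemeister move induces a degree $0$ homotopy equivalence between the complexes of the two tangles involved. Composing these equivalences with $\iota,\varepsilon,\eta$ along a movie assigns a chain map to each link cobordism. Up to homotopy and a nonzero rational factor, that map depends only on the isotopy class of the cobordism.

*Proof of Theorem 1.1(b) and (c).* By Corollary 4.4, $Z$ is fully faithful on $\mathbf{Foam}_N$, and hence on formal direct sums of shifted webs. Together with $\Phi$, it identifies chain maps and homotopies $\langle D\rangle\to\langle D'\rangle$ with chain maps and homotopies $\operatorname{KR}(D)\to\operatorname{KR}(D')$. This identification respects composition and degree.

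The Reidemeister equivalences of [KR1] therefore lift to $\mathbf{Foam}_N$, which proves (b). The cobordism maps lift as well and define a functor up to scalars. A birth, death or saddle leaves the numbers $m(v),n(v)$ unchanged. By Lemma 5.1, its lift is a nonzero multiple of the corresponding foam. This proves (c). ∎

It remains to compare this functor with one defined from explicit Reidemeister foams, as in [V].

**Proposition 6.1.** *The Reidemeister equivalences above can be given by foams supported in the disc of the move. Any other degree $0$ equivalences between the foam complexes of the two tangles define the same functor up to scalars. In particular, $\Phi$ is a projective natural isomorphism from the link homology functor of [V] to that of [KR1].*

*Proof.* By Theorem 4.2 and (4.1), pre-foams span $\operatorname{Ext}(\gamma,\gamma')$ for open webs too. By Corollary 4.4 and (G3), a combination of them has $Z=0$ exactly when its pinched version vanishes in $\mathbf{Foam}_N$. The factors defining $\Phi$ are products over crossings. So the identification in the preceding proof holds for tangles, and this proves the first claim.

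For the second claim we use the argument of [BN, §8]. Two equivalences differ by a degree $0$ automorphism of the Khovanov–Rozansky complex of one tangle. For the first two moves, take the tangle without crossings. Its degree $0$ endomorphisms are scalars by Lemma 2.2. For the third move, attaching a crossing at two adjacent endpoints is an equivalence of homotopy categories, by the second move. Three such operations reduce the tangle to disjoint arcs, and the same conclusion follows. ∎
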